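# Number fields with prescribed Pólya group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Pólya group of a Galois number field is the subgroup of its class group generated by the Galois invariant ideals. It is known that every finite abelian group is the Galois group of a field with trivial Pólya group. We prove that every finite abelian group $A$ is a Pólya group, and we determine all pairs (Galois group, Pólya group) arising from tamely ramified abelian fields. We then show that for every finite solvable group $G$ and every $A$ there is a field with Pólya group $A$ and Galois group $G\times B$ over $\mathbb Q$, where $B$ is abelian.

## 1. Introduction

Let $K$ be a number field. For each prime power, form the product of the prime ideals of $K$ with that norm. The classes of these products generate the *Pólya group* $\mathrm{Po}(K)\subseteq \mathrm{Cl}(K)$. This group vanishes exactly when the module of integer-valued polynomials on $\mathcal O_K$ has a basis with one polynomial in each degree, and $K$ is then called a *Pólya field* [16].

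Suppose that $K/\mathbb Q$ is Galois with group $G$, and let $U_K$ be its group of units. For a prime number $q$, let $e_q$ be its ramification index and $\Pi_q(K)$ the product of the primes of $K$ above it, so that $\Pi_q(K)^{e_q}=(q)$. The $\Pi_q(K)$ freely generate the $G$-invariant ideals, and their classes generate $\mathrm{Po}(K)$. Hilbert's Theorem 90 therefore gives an exact sequence [16]

$$0\to H^1(G,U_K)\to\bigoplus_q\mathbb Z/e_q\to \mathrm{Po}(K)\to0. \tag{1}$$

In particular, if $K$ is tamely ramified, then the exponent of $\mathrm{Po}(K)$ divides that of $G$.

Two inverse problems arise. Which abelian groups are Pólya groups, and which groups are Galois groups of Pólya fields? Sequence (1) gives the order of $\mathrm{Po}(K)$ for cyclic fields, and hence its structure in prime degree [3]; see [4] for a survey. Emmelin [6] realized every abelian group as the Galois group of a Pólya field, and dihedral fields are studied in [12]. Leriche [11] showed that Hilbert class fields, and genus fields of abelian fields, are Pólya fields. For the full class group the first problem is open, although every abelian $p$-group is a $p$-class group (Yahagi [15]) and every abelian group is a direct summand of a class group (Sonn [13]). We have not found an answer for Pólya groups in the literature.

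We will solve the first problem: every finite abelian group is the Pólya group of a cyclic field. More precisely, for tame abelian fields the condition on exponents is the only relation between the Galois group and the Pólya group. We will also prove that this remains true for every solvable group once it is multiplied by a suitable abelian group. This answers the second problem for solvable groups up to an abelian direct factor. We are not able to remove that factor, so the question whether every solvable group is itself the Galois group of a Pólya field remains open.

## 2. Prescribing the Pólya group

We will repeatedly use two elementary facts.

(a) If $K\subseteq L$ are Galois over $\mathbb Q$ and $q$ has the same ramification index in both, then $\Pi_q(L)=\Pi_q(K)\mathcal O_L$.

(b) Every subfield $M$ of $\mathbb Q(\mu_{q^a})$ is a Pólya field, since $\Pi_q(M)$ is generated by the norm of $1-\zeta_{q^a}$.

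The next proposition adds a given $p$-group to a Pólya group. Its proof chooses primes with prescribed power residue symbols, in the tradition of Rédei and of [13], [15].

**Proposition 2.1.** *Let $F/\mathbb Q$ be a finite Galois extension, $p$ a prime not dividing $|\mathrm{Po}(F)|$, and $n>1$ a power of $p$. Let $A$ be a finite abelian group of exponent dividing $n$. Then there are infinitely many real, tamely ramified cyclic fields $M$ of degree $n$, ramified only at primes which split completely in $F$, such that*

$$\mathrm{Gal}(FM/\mathbb Q)\cong \mathrm{Gal}(F/\mathbb Q)\times\mathbb Z/n,\qquad \mathrm{Po}(FM)\cong \mathrm{Po}(F)\times A.$$

*Proof.* Write $A=\bigoplus_{i=1}^r\mathbb Z/e_i$ with $e_i>1$ and $r\ge0$, and put $e_0=n$. The field $\Omega=F(\mu_{2n},U_F^{1/n})$ is finite and Galois over $\mathbb Q$.

Choose distinct primes $q_1,\dots,q_r$ successively, so that $q_j$ splits completely in $\Omega$ and in $\mathbb Q(\mu_{nq_i},q_i^{1/n})$ for $1\le i<j$. Then

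$$q_i\text{ is an $n$th power modulo }q_j\qquad(1\le i,j\le r,\ i\ne j). \tag{2}$$

These primes are unramified in $\Omega$, so they are independent in $\Omega^*/\Omega^{*p}$. By Kummer theory some automorphism over $\Omega$ moves every $q_j^{1/p}$. Chebotarev's theorem then gives infinitely many further primes $q_0$, completely split in $\Omega$, such that

$$q_j\text{ is not a $p$th power modulo }q_0\qquad(1\le j\le r). \tag{3}$$

For $0\le i\le r$ let $\chi_i$ be a Dirichlet character of conductor $q_i$ and order $e_i$. It is even, because $2n\mid q_i-1$. Let $M$ be the field belonging to $\chi=\chi_0\cdots\chi_r$. It is real and cyclic of degree $n$. It is ramified exactly at the $q_i$, tamely and with index $e_i$.

Put $L=FM$. No prime ramifies in both $F$ and $M$, so $F\cap M=\mathbb Q$ and the Galois group of $L$ is as stated. By (a), $\mathrm{Po}(L)$ is generated by the image of $\mathrm{Po}(F)$ and the image of

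$$\pi:\bigoplus_{i=0}^r\mathbb Z/e_i\to \mathrm{Cl}(L),\qquad (a_i)\mapsto\Big[\prod_i\Pi_{q_i}(L)^{a_i}\Big].$$

The group $\mathrm{Po}(F)$ injects into $\mathrm{Cl}(L)$, since its order is prime to $[L:F]$, and the image of $\pi$ is a $p$-group. So it suffices to prove that this image is isomorphic to $A$.

We first show that $\pi$ is injective on the subgroup $A$ defined by $a_0=0$. Suppose that $\prod_{i\ge1}\Pi_{q_i}(L)^{a_i}=(y)$. Taking norms gives

$$N_{L/F}(y)=\varepsilon\prod_{i\ge1}q_i^{a_in/e_i},\qquad \varepsilon\in U_F.$$

Fix $j\ge1$ and a prime of $F$ above $q_j$. The completion of $F$ there is $\mathbb Q_{q_j}$. In this completion $\varepsilon$ is an $n$th power, because $q_j$ splits in $\Omega$. So is each $q_i$ with $i\ge1$ and $i\neq j$, by (2). Hence $q_j^{a_jn/e_j}$ is a norm from the completion of $M$ at $q_j$.

Now evaluate the local component of $\chi$ at $q_j$ on the element $q_j$. The factor $\chi_j$ contributes $1$, since $q_j$ is a norm from $\mathbb Q_{q_j}(\mu_{q_j})$. The other factors are unramified at $q_j$. Up to inversion, the value is therefore

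$$\prod_{i\ne j}\chi_i(q_j)=\chi_0(q_j),$$

where we have used (2). By (3) this value has order $n$. It follows that $n\mid a_jn/e_j$, that is, $e_j\mid a_j$. Thus $\ker\pi\cap A=0$.

On the other hand, (1) and (a) show that $\ker\pi$ contains $H^1(\mathrm{Gal}(M/\mathbb Q),U_M)$. Since $M$ is real, the Herbrand quotient of $U_M$ is $1/n$, so this group has order at least $n$. As $A$ has index $n$ in the domain of $\pi$, the kernel is a complement to $A$. Hence the image of $\pi$ is isomorphic to $A$. ∎

Applying the proposition successively for the primes dividing $n$, we obtain:

**Corollary 2.2.** *Let $F$ be a Galois Pólya field with group $G$, let $n>1$, and let $A$ be a finite abelian group of exponent dividing $n$. Then infinitely many Galois fields $L\supseteq F$ have group $G\times\mathbb Z/n$ and Pólya group $A$. If $F$ is totally real or tamely ramified, the $L$ can be taken with the same properties.*

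We can now settle the abelian case.

**Theorem 2.3.** *Let $G\ne1$ and $A$ be finite abelian groups. The following are equivalent:*

*(i) $A$ is the Pólya group of a tamely ramified extension of $\mathbb Q$ with Galois group $G$.*

*(ii) $A$ is the Pólya group of infinitely many totally real, tamely ramified extensions of $\mathbb Q$ with Galois group $G$.*

*(iii) The exponent of $A$ divides the exponent of $G$.*

*In particular, every finite abelian group is the Pólya group of infinitely many cyclic number fields.*

*Proof.* Clearly (ii) implies (i), and (i) implies (iii) by (1). Assume (iii), and write $G=G'\times\mathbb Z/n$, where $n$ is the exponent of $G$. Realize the cyclic factors of $G'$ by real fields with distinct prime conductors. Their compositum is tamely ramified with group $G'$, and it is a Pólya field by (a) and (b). Corollary 2.2 now gives (ii). ∎

**Remark.** If the Sylow $2$-subgroup of $G$ is cyclic, tameness may be dropped from (i). Indeed, in an abelian field the inertia group at an odd prime is cyclic, and the inertia group at $2$ is a $2$-group. So for such $G$ the theorem lists all Pólya groups that occur.

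## 3. Solvable groups

A field with cyclic decomposition groups can be enlarged to a Pólya field without changing its ramification.

**Proposition 3.1.** *Let $K/\mathbb Q$ be Galois with group $G$, and suppose that all decomposition groups are cyclic. Then $K$ is contained in a Galois Pólya field $K^*$ such that $K^*/K$ is unramified at all finite primes, and $\mathrm{Gal}(K^*/\mathbb Q)$ is a central extension of $G$ with the same exponent as $G$.*

*Proof.* Let $q$ be ramified in $K$. The completion of $K$ at $q$ belongs to a character of $\mathbb Q_q^*$, whose restriction to $\mathbb Z_q^*$ has order $e_q$. Regard this restriction as a Dirichlet character of $q$-power conductor, and let $M_q$ be its field. By local class field theory, $K$ and $M_q$ generate the same extension of the maximal unramified extension of $\mathbb Q_q$.

Let $K^*$ be the compositum of $K$ and all the $M_q$. Then $q$ has ramification index $e_q$ in each of $K$, $M_q$ and $K^*$. Hence $K^*/K$ is unramified at the finite primes, and $K^*$ is a Pólya field by (a) and (b). Its Galois group is a subgroup of $G\times\prod_q\mathbb Z/e_q$ which maps onto $G$. Since every $e_q$ divides the exponent of $G$, the last assertion follows. ∎

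Sonn observed that Shafarevich's construction realizes every finite solvable group over $\mathbb Q$ with all decomposition groups cyclic [14, proof of Theorem 2.2]. So every solvable group has a central extension of the same exponent which is the Galois group of a Pólya field.

This central extension need not split. To obtain a direct product we will principalize the ideals $\Pi_q(K)$ by means of new ramified primes. We use the following form of Shafarevich's theorem [7, Theorem 1.1]: given a finite solvable group $G$ and a finite set $S$ of places of $\mathbb Q$, possibly including the real place, there is a Galois extension of $\mathbb Q$ with group $G$ in which every place of $S$ splits completely.

**Theorem 3.2.** *Let $G$ be a finite solvable group. There is a finite abelian group $B$ such that $G\times B$ is the Galois group of a totally real, tamely ramified Pólya field.*

*Moreover, let $n>1$ be a multiple of the exponent of $G\times B$. Then the Pólya groups of the tamely ramified extensions of $\mathbb Q$ with group $G\times B\times\mathbb Z/n$ are exactly the finite abelian groups of exponent dividing $n$, and each occurs infinitely often.*

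The proof needs a principalization lemma. That ideals of totally real fields become principal after composition with abelian fields is due to Gras [8] and Kurihara [10]. The use of Chevalley's formula below follows Gras and Bosca [2]. We give the argument because we need the auxiliary field to have prime conductor.

**Lemma 3.3.** *Let $K/\mathbb Q$ be a totally real Galois extension, $p$ a prime unramified in $K$, and $c\in\mathrm{Cl}(K)$ a class of $p$-power order. There are infinitely many primes $\ell$ such that $c$ becomes trivial in $KM$ for some real subfield $M$ of $\mathbb Q(\mu_\ell)$.*

*Proof.* Put $G=\mathrm{Gal}(K/\mathbb Q)$, $d=|G|$ and $U=U_K$. Let $h$ be the class number of $K$, let $H$ be its Hilbert class field, and let $I$ be the augmentation ideal of $\mathbb Z[G]$. To $\varphi\in\mathrm{Hom}(U,\mathbb Z)$ attach the map

$$\tilde\varphi:U\to I,\qquad u\mapsto\sum_{g\in G}\varphi(g^{-1}u)\,g.$$

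Call $\varphi$ *regular* if $\tilde\varphi(U)$ has finite index in $I$. By the unit theorem, $U\otimes\mathbb Q\cong I\otimes\mathbb Q$ as $G$-modules. Every $G$-map $U\to I$ has the form $\tilde\varphi$, so a regular $\varphi_0$ exists. For any $\varphi$, the map $\varphi+2m\varphi_0$ is regular for all but finitely many integers $m$.

We may therefore fix a regular representative of each of the finitely many classes of $\mathrm{Hom}(U,\mathbb Z)$ modulo $2$. Let $b$ be the largest of the corresponding indices $[I:\tilde\varphi(U)]$, and fix a power $n>1$ of $p$ with $n\ge hb$.

Put $E=K(\mu_{2n})$. This extension is totally ramified above $p$, so $E\cap H=K$. Fix a primitive $n$th root of unity $\zeta$. For an automorphism $\sigma$ of $\overline{\mathbb Q}$ over $E$, define $\kappa_\sigma:U\to\mathbb Z/n$ by

$$\sigma(u^{1/n})=\zeta^{\kappa_\sigma(u)}u^{1/n}.$$

Since $\kappa_\sigma(-1)=0$, the map $\kappa_\sigma$ is the reduction of an element of $\mathrm{Hom}(U,\mathbb Z)$.

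We claim that for every $\varphi$, the reduction of $2\varphi$ is $\kappa_\sigma$ for some $\sigma$ fixing $EH$. By Kummer theory it suffices to show that $2\varphi(u)\equiv0\pmod n$ whenever $u\in U$ is an $n$th power in $EH$. The Kummer class of such a unit lies in $H^1(\mathrm{Gal}(EH/K),\mu_n)$. The group $\mathrm{Gal}(EH/K)$ is abelian and contains a complex conjugation, which acts on $\mu_n$ as $-1$. This cohomology group is therefore killed by $2$. Hence $u^2\in K^{*n}\cap U=U^n$, and the claim follows.

Start with an automorphism over $E$ which induces the Artin symbol of $c$ on $H$. By the claim we can adjust it, without changing it on $EH$, to an automorphism $\sigma$ such that $\kappa_\sigma$ is the reduction of one of our representatives $\varphi$. Apply Chebotarev's theorem to $EH(U^{1/n})/K$. We obtain infinitely many primes $\ell\equiv1\pmod{2n}$, completely split in $K$, each with a prime $\mathfrak l\mid\ell$ in the class $c$ such that, for $u\in U$,

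$$u\text{ is an $n$th power modulo }\mathfrak l\iff n\mid\varphi(u).$$

Let $M$ be the subfield of degree $n$ of $\mathbb Q(\mu_\ell)$, which is real, and put $L=KM$. The cyclic extension $L/K$ is totally and tamely ramified at the $d$ primes $g\mathfrak l$, and unramified at all other places. A unit $u$ which is a norm from $L$ is an $n$th power modulo every $g\mathfrak l$, so $\tilde\varphi(u)\in nI$. Consequently

$$[U:U\cap N_{L/K}L^*]\ge[\tilde\varphi(U)+nI:nI]\ge n^{d-1}/b.$$

Chevalley's ambiguous class number formula [1] now gives

$$\big|\mathrm{Cl}(L)^{\mathrm{Gal}(L/K)}\big|=\frac{h\,n^{d-1}}{[U:U\cap N_{L/K}L^*]}\le hb\le n.$$

Write $\mathfrak l\mathcal O_L=\mathfrak L^n$. The class of $\mathfrak L$ is invariant, so its order is at most $n$, and the $p$-part of its order divides $n$. The image $[\mathfrak L]^n$ of $c$ thus has order prime to $p$. Its order is also a power of $p$, so it is trivial. ∎

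*Proof of Theorem 3.2.* Choose $K/\mathbb Q$ with group $G$ in which the real place and all primes dividing $|G|$ split completely. Then $K$ is totally real and tamely ramified. By (1), $\mathrm{Po}(K)$ is generated by classes $c_1,\dots,c_s$, each of order a power of a prime dividing $|G|$.

Lemma 3.3 provides distinct primes $\ell_i$, unramified in $K$, and real fields $M_i\subseteq\mathbb Q(\mu_{\ell_i})$ such that $c_i$ becomes trivial in $KM_i$. Put $F=KM_1\cdots M_s$. The factors have pairwise disjoint sets of ramified primes. Hence $F$ is totally real and tamely ramified, with group $G\times B$, where $B=\prod_i\mathrm{Gal}(M_i/\mathbb Q)$.

If $q$ ramifies in $K$, then $\Pi_q(F)=\Pi_q(K)\mathcal O_F$ by (a). This ideal is principal, because all of $\mathrm{Po}(K)$ becomes trivial in $F$. The ideals $\Pi_{\ell_i}(F)=\Pi_{\ell_i}(M_i)\mathcal O_F$ are principal by (b). So $F$ is a Pólya field. The second assertion follows from Corollary 2.2 and (1). ∎

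**Remark.** Solvability was used only to find $K$. Theorem 3.2 holds for every finite group $G$ with a totally real realization unramified at the primes dividing $|G|$, for example for the symmetric groups.

Finally, one can keep the Galois group equal to $G$ and allow a direct factor in the Pólya group instead. Here, and only here, we use a theorem from Demeio's preprint [5, Corollary 1.2]. It states that if $G$ is solvable, then Galois extensions of $\mathbb Q_q$ whose groups embed in $G$, given for finitely many primes $q\nmid|G|$, are the completions of a single extension of $\mathbb Q$ with group $G$.

**Theorem 3.4.** *Let $G$ be a finite solvable group, and let $A$ be a finite abelian group whose exponent divides that of $G$. Then $A$ is a direct factor of $\mathrm{Po}(K)$ for some extension $K/\mathbb Q$ with Galois group $G$.*

*Proof.* Let $A$ be generated by $r$ elements, and put $t=|G|^2$. For each prime power $p^j>1$ dividing the exponent of $G$, choose $r+t$ primes $q\equiv1\pmod{|G|}$, all these primes being distinct. At each of them prescribe a totally ramified cyclic extension of degree $p^j$. Let $K$ have group $G$ and these completions.

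Put $X=\bigoplus_q\mathbb Z/e_q$ and $Y=\mathrm{Po}(K)$. The kernel $H^1(G,U_K)$ of $X\to Y$ is a subquotient of $U_K^{|G|}$, so each of its subgroups is generated by $t$ elements. Writing $\mathrm{rk}$ for the $p$-rank, we get for all $i\ge0$

$$\mathrm{rk}(p^iX)-t\le \mathrm{rk}(p^iY)\le \mathrm{rk}(p^iX).$$

The number of factors $\mathbb Z/p^j$ in the primary decomposition of $Y$ is $\mathrm{rk}(p^{j-1}Y)-\mathrm{rk}(p^jY)$. The corresponding number for $X$ is at least $r+t$, so the number for $Y$ is at least $r$. Hence $A$ is a direct factor of $Y$. ∎
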